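# A SHORT PROOF OF SURVIVAL FOR THRESHOLD CONTACT PROCESSES IN HIGH DIMENSIONS

Claude

*Autonomous unpublished manuscript*

Mountford and Schonmann showed that, for every $\theta$, the critical point of the threshold $\theta$ contact process on $\mathbb Z^d$ tends to $0$ as $d\to\infty$. We derive this from a single, self-contained Peierls estimate. The argument also gives the rate $\lambda_c=O((\log d)/d)$.

**1. Introduction and results.** This note concerns the threshold $\theta$ contact process on $\mathbb Z^d$, where $\theta$ is a positive integer. [Liggett (1985) is a general reference for spin systems of this kind.] Each site is either occupied (state 1) or vacant (state 0), and the dynamics depend on a parameter $\lambda\ge0$:

- An occupied site becomes vacant at rate 1.
- A vacant site becomes occupied at rate $\lambda$ while $\theta$ or more of its $2d$ neighbors are occupied, and cannot become occupied at other times.

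We work with the usual graphical construction. Every site carries a rate 1 Poisson process of $D$ marks and a rate $\lambda$ Poisson process of $U$ marks, all independent. A $D$ mark makes its site vacant. A $U$ mark makes its site occupied, provided at least $\theta$ neighbors are occupied at that moment. The marks are placed on the whole time axis $\mathbb R$, although the process uses only those at positive times.

Let $(\eta_t)_{t\ge0}$ be the process started with all sites occupied, and let $\rho_t=\mathbb P(\eta_t(x)=1)$, which does not depend on $x$. The process *dies out* if $\rho_t\to0$ as $t\to\infty$, and *survives* otherwise. Its critical point is
$$\lambda_c=\sup\{\lambda:\text{the process dies out}\}.$$

For $\theta=1$ an additive dual is available. In that case $\lambda_c\le C/d$ [see Cox and Durrett (1991)], and in fact $2d\lambda_c\to1$ [Xue (2013)]. For $\theta\ge2$, a finite occupied set cannot grow out of a box that contains it, and proofs of survival on $\mathbb Z^d$ go back to the work of Toom (1974, 1980) on noisy cellular automata. Durrett and Gray (1985) adapted Toom's contours to continuous time, for $\theta=2$ and large $\lambda$. Survival for small $\lambda$ in high dimensions is the main result of Mountford and Schonmann (2009), and it is the result that we prove again here.

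THEOREM 1.1 (Mountford and Schonmann). *For each fixed $\theta$, $\lambda_c\to0$ as $d\to\infty$.*

The original proof is a renormalization. It tiles $\mathbb Z^\theta\times\{0,1\}^{d-\theta}$ by hypercubes and compares the process on each of them with independent spin flips over a time $d^2$. It then shows that the configurations for which this comparison is accurate tend to persist and to spread. The conclusion comes from Toom's theorem and the domination theorem of Liggett, Schonmann and Stacey (1997).

The proof below needs none of these steps and neither of these theorems, and it treats all values of $\theta$ at once. Its only estimates are a binomial tail bound and a union bound. It also provides a rate.

THEOREM 1.2. *Whenever the right-hand side is at most 1,*
$$\lambda_c\le\frac{24\,(\theta+11\log(4d+1))}{d}.$$

The combinatorial idea is Toom's. The chains defined below are a pared-down form of his contours with two charges, called Toom cycles by Swart, Szabó and Toninelli (2022). [See also Gács (2021), and Section 7.3.2.4 of Hartarsky and Toninelli (2024).] We add two observations. First, such contours can be run directly on the sites of $\mathbb Z^d$ even when $\lambda$ is small. The relevant errors have probability exponentially small in $d$, while the number of choices per error is polynomial in $d$. Second, along a shortest contour every other error depends on fresh Poisson marks.

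Section 2 reduces both theorems to two deterministic lemmas, which are proved in Sections 3 and 4. Section 5 contains some complements.

**2. Approach to the proof of Theorem 1.1.** Set $q=(1-e^{-\lambda})e^{-2}$. We will establish the following criterion.

PROPOSITION 2.1. *The process survives if*
$$\varepsilon:=2^\theta e^{-qd/2}\le\frac1{9(4d+1)^{10}}.\tag{2.1}$$

For fixed $\theta$ and $\lambda>0$, condition (2.1) holds for all large $d$, and it remains true when $\lambda$ is increased. So Theorem 1.1 follows.

We discretize space-time using the set of *points*
$$\Lambda=\{(x,n)\in\mathbb Z^d\times\{0,1,2,\dots\}:x_1+\dots+x_d+n\text{ is even}\}.$$
Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$. A point $(x,n)$ with $n\ge1$ has $d$ *right parents* $(x+e_j,n-1)$ and $d$ *left parents* $(x-e_j,n-1)$. Points with $n=0$ have no parents.

DEFINITION (*Open, bad and starved points*). A point $(x,n)\in\Lambda$ is

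- *open* if $x$ has a $U$ mark during $(n-1,n)$ and no $D$ mark during $(n-1,n+1]$;
- *bad* if $n\ge1$ and it has fewer than $\theta$ open right parents or fewer than $\theta$ open left parents;
- *starved* if $n\ge1$ and, for some $t\in[n-1,n]$, fewer than $\theta$ neighbors of $x$ are occupied in $\eta_t$.

By the parity condition, the sets $\{x\}\times(n-1,n+1]$, $(x,n)\in\Lambda$, are disjoint. Hence points are open independently, each with probability $q$. If $X$ is binomial with parameters $d$ and $q$, then Markov's inequality gives, for every point $z$,
$$\mathbb P(z\text{ is bad})\le2\,\mathbb P(X\le\theta-1)\le2^\theta\,\mathbb E(2^{-X})=2^\theta(1-q/2)^d\le\varepsilon.\tag{2.2}$$

Make $\Lambda$ into an undirected graph by joining each point to its parents. A walk on this graph may move both forward and backward in time, and each of its steps is one of the $4d$ vectors $(\pm e_j,\pm1)$. We call $(e_j,\pm1)$ a *right step* and $(-e_j,\pm1)$ a *left step*. Let $c(u,v)$ be the least number of left steps in a walk from $u$ to $v$. Clearly $c(u,u)=0$ and $c(u,w)\le c(u,v)+c(v,w)$.

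DEFINITION (*Chains*). A *chain* of length $k\ge1$ rooted at $z\in\Lambda$ is a sequence of points $(b_1,\dots,b_k)$, repetitions allowed, such that
$$c(z,b_1)=0,\qquad c(b_i,b_{i+1})\le2\quad(1\le i<k),\qquad c(b_k,z)=0.$$
The chain is *sparse* if $b_i$ and $b_j$ have no common parent whenever $j\ge i+2$. It is *bad* if every $b_i$ is bad.

Being a chain and being sparse are nonrandom properties. Only badness depends on the marks.

LEMMA 2.1 (Starvation produces a bad chain). *Every starved point is the root of a sparse bad chain.*

LEMMA 2.2 (Counting chains). *At most $(4d+1)^{5k}$ chains of length $k$ are rooted at a given point.*

PROOF OF PROPOSITION 2.1. Fix a sparse chain $(b_1,\dots,b_k)$. The points $b_1,b_3,b_5,\dots$ have pairwise disjoint sets of parents, so the events that they are bad are independent. By (2.2), the chain is bad with probability at most $\varepsilon^{k/2}$. The two lemmas and (2.1) now give, for every $z\in\Lambda$,
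$$\mathbb P(z\text{ is starved})\le\sum_{k\ge1}(4d+1)^{5k}\varepsilon^{k/2}\le\sum_{k\ge1}3^{-k}=\frac12.$$
Take $z=(0,n)$ with $n\ge2$ even. With probability at least $1/2$, the origin has at least $\theta$ occupied neighbors at time $n$. Therefore $2d\rho_n\ge\theta/2$ for all such $n$, and the process survives. □

**3. Starvation produces a bad chain (proof of Lemma 2.1).** The dynamics enter only through the next observation.

LEMMA 3.1 (Starvation is inherited from both sides). *A starved point that is not bad has a starved right parent and a starved left parent.*

PROOF. We first check that if $(y,m)$ is open and not starved, then $y$ is occupied throughout $[m,m+1]$. If $m=0$, then $y$ is occupied initially. If $m\ge1$, then $y$ has at least $\theta$ occupied neighbors at the time of its $U$ mark in $(m-1,m)$, so it is occupied after that mark. In both cases the absence of $D$ marks keeps $y$ occupied through time $m+1$.

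Consequently, a starved point $(x,n)$ has fewer than $\theta$ parents that are open and not starved. If it is not bad, it has at least $\theta$ open parents on each side, so on each side one of them is starved. □

PROOF OF LEMMA 2.1. We first show, by induction on $n$, that every starved point $z=(x,n)$ is the root of some bad chain. For $n=0$ there are no starved points. Let $n\ge1$. If $z$ is bad, the one-term chain $(z)$ will do.

Otherwise, by Lemma 3.1, $z$ has a starved right parent $r$ and a starved left parent $l$. By the induction hypothesis there are bad chains $(a_1,\dots,a_h)$ rooted at $r$ and $(a'_1,\dots,a'_m)$ rooted at $l$. The steps from $z$ to $r$ and from $l$ to $z$ are both right steps, and $r$ is joined to $l$ by a walk of two steps through $z$. Hence
$$
\begin{aligned}
c(z,a_1)&\le c(z,r)+c(r,a_1)=0,\\
c(a_h,a'_1)&\le c(a_h,r)+c(r,l)+c(l,a'_1)\le2,\\
c(a'_m,z)&\le c(a'_m,l)+c(l,z)=0.
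\end{aligned}
$$
So $(a_1,\dots,a_h,a'_1,\dots,a'_m)$ is a bad chain rooted at $z$, which completes the induction.

Now let $(b_1,\dots,b_k)$ be a shortest bad chain rooted at $z$. Suppose that $b_i$ and $b_j$ have a common parent, with $j\ge i+2$. The walk of two steps through this parent shows that $c(b_i,b_j)\le2$. Deleting $b_{i+1},\dots,b_{j-1}$ then leaves a shorter bad chain rooted at $z$, a contradiction. Thus the chain is sparse. □

**4. Counting chains (proof of Lemma 2.2).** Let $(b_1,\dots,b_k)$ be a chain rooted at $z$. By definition, there is a walk from $z$ back to $z$ that visits $b_1,\dots,b_k$ in order and has at most $2(k-1)$ left steps. A right step raises $x_1+\dots+x_d$ by 1, and a left step lowers it by 1. A closed walk therefore has equally many steps of each kind, so this one has fewer than $4k$ steps in all.

Write down these steps in order, inserting a symbol $*$ at the visit to each $b_i$. Then append arbitrary steps until the word has exactly $5k$ letters. The word determines the chain, because $b_i$ is $z$ plus the sum of the steps that precede the $i$th symbol $*$. The alphabet has $4d+1$ letters, so there are at most $(4d+1)^{5k}$ chains. □

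The proof of Theorem 1.1 is now complete.

**5. Extensions and notes.**

(1) To prove Theorem 1.2, let $\lambda=24(\theta+11\log(4d+1))/d$ and suppose that $\lambda\le1$. In particular, $4d+1\ge9$. By concavity, $q\ge(1-e^{-1})e^{-2}\lambda\ge\lambda/12$, so
$$qd/2\ge\theta+11\log(4d+1).\tag{5.1}$$
This gives $\varepsilon\le(4d+1)^{-11}$. Hence (2.1) holds for this $\lambda$ and for all larger values, as required.

(2) The standard lower bound shows that little is lost in Theorem 1.2. By Markov's inequality, the origin has at least $\theta$ occupied neighbors at time $t$ with probability at most $2d\rho_t/\theta$. Thus $\rho_t'\le(2d\lambda/\theta-1)\rho_t$, and
$$\lambda_c\ge\frac{\theta}{2d}.$$
For fixed $\theta$ we conclude that $\lambda_c=d^{-1+o(1)}$. Mountford and Schonmann (2009) conjecture that $d\lambda_c$ has a finite positive limit, and Fontes and Schonmann (2008) prove the analogous statement on homogeneous trees. Our bound does not settle this conjecture, because of the factor $\log d$.

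(3) The same proof applies when the process starts from a product measure of density $p>0$, independent of the marks. Add to the definition of an open point $(x,0)$ the requirement that $x$ be occupied initially. Lemma 3.1 remains true, and points are still open independently, now with probability at least $pq$. So the density does not tend to 0 if $d\ge2$ and (5.1) holds with $pq$ in place of $q$. Writing $p_c(\lambda)$ for the supremum of the initial densities from which the process dies out, we obtain, for $\lambda>0$ and $d\ge2$,
$$p_c(\lambda)\le\frac{2(\theta+11\log(4d+1))}{qd}.$$
This is a quantitative form of Theorem 5.1 of Mountford and Schonmann (2009), which states that $p_c(\lambda)\to0$ as $d\to\infty$.

(4) Mountford and Schonmann (2009) also obtain a nondegenerate extremal invariant measure for the threshold $\theta$ voter model in high dimensions, through a comparison due to Cox and Durrett (1991). The only input that this deduction needs from the contact process is survival at $\lambda=1$. By item (1), survival at $\lambda=1$ holds as soon as $d\ge24(\theta+11\log(4d+1))$.
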